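\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\oT}{\overline{\mathscr{T}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hasse}{\operatorname{Hasse}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\twosilt}{\mathsf{2\mbox{-}silt}}
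\newcommand{\twopsilt}{\mathsf{2\mbox{-}psilt}}
\newcommand{\sbrick}{\mathsf{sbrick}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}

\begin{document}

\title{$h$-vectors and semibricks in tilting theory: A direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $g$-finite algebra $A$ over a field, Aoki, Higashitani, Iyama, Kase and Mizuno proved that the $h$-vector of the $g$-simplicial complex $\Delta(A)$ counts 2-term silting complexes by their out-degree in the Hasse quiver, and semibricks by their number of summands.
We give a short proof which starts from the definitions and quotes no theorem of tilting, $\tau$-tilting or silting theory.
All three counts come from one lemma on the existence of nonzero morphisms.
The bijective form of the Dehn--Sommerville equations follows as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
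\tableofcontents

\section{Introduction}

Silting complexes with two terms connect the homological algebra of a finite dimensional algebra with combinatorics.
They parametrize functorially finite torsion classes \cite{AIR} and left finite semibricks \cite{As}, and they form a poset whose covering relations are mutations \cite{AI,AIR}.
An algebra with finitely many basic ones up to isomorphism is called \emph{$g$-finite}, and then they are the facets of a simplicial sphere \cite{DIJ}.
This paper concerns the face numbers of that sphere.

Fix a finite dimensional algebra $A$ over an arbitrary field $k$, with $n$ simple modules.
The faces of its \emph{$g$-simplicial complex} $\Delta(A)$ are the basic 2-term presilting complexes.
Write $\twosilt_jA$ for the set of basic 2-term silting complexes of out-degree $j$ in the Hasse quiver, and $\sbrick_jA$ for the set of basic semibricks with $j$ indecomposable summands, both up to isomorphism.
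Our purpose is to reprove the first main result of Aoki, Higashitani, Iyama, Kase and Mizuno \cite[Theorem 1.1]{AHIKM}.

\begin{theorem}[Theorem \ref{main}]\label{main intro}
If $A$ is $g$-finite, then the $h$-vector $(h_0,\ldots,h_n)$ of $\Delta(A)$ satisfies
\[h_j=\#\twosilt_jA=\#\sbrick_jA\qquad(0\le j\le n).\]
\end{theorem}

The proof in \cite{AHIKM} sorts the faces by their minimal completions, and it depends on three bodies of earlier work.
The first is the theory of support $\tau$-tilting modules and their mutation \cite{AIR}, which describes the Hasse arrows.
The second is the functorial finiteness of all torsion classes over a $g$-finite algebra \cite[Theorem 3.8]{DIJ}, proved using mutation and the Brenner--Butler theorem.
The third is Asai's bijection between support $\tau$-tilting modules and left finite semibricks \cite[Theorem 2.3]{As}.
One can use the shelling of \cite[Theorem 5.4]{DIJ} in place of the sorting, or the results on lower covers of torsion classes in \cite{BCZ,DIRRT,R} in place of Asai's bijection, but the first two ingredients are then still needed.

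We use none of the three. Their role is taken by the following statement, which is proved with a single approximation triangle.

\begin{lemma}[Lemma \ref{key}]\label{key intro}
Let $T=\bigoplus_iT_i$ be a basic 2-term silting complex with each $T_i$ indecomposable, and put
\[\TT_T:=\Fac H^0(T),\qquad\LL_i:=\Fac H^0(T/T_i),\qquad I(T):=\{i\mid\LL_i\ne\TT_T\}.\]
For every nonzero $Y\in\TT_T$, there is $i\in I(T)$ such that all modules in $\TT_T\setminus\LL_i$ admit nonzero morphisms to $Y$.
\end{lemma}

In Section \ref{section 3} we deduce that $I(T)$ indexes three things: the arrows starting at $T$, the vertices of the smallest face with torsion class $\TT_T$, and the bricks in the unique semibrick generating $\TT_T$.
This gives Theorem \ref{main intro}.
Passing to the opposite algebra replaces $I(T)$ by its complement, and so we also recover \cite[Theorem 1.2]{AHIKM}.

\begin{theorem}[Theorem \ref{symmetry}]
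If $A$ is $g$-finite and $0\le j\le n$, then $\sbrick_jA\simeq\sbrick_{n-j}A$ and $\twosilt_jA\simeq\twosilt_{n-j}A$ canonically. Hence $h_j=h_{n-j}$.
\end{theorem}

Our contribution is the route through Lemma \ref{key intro}. Its consequences are known, and several ideas are borrowed.
The count of faces by minimal completions is that of \cite[Section 3]{AHIKM}.
The closest precedent for the lemma is \cite[Theorem 3.1]{DIJ}, whose first half amounts to Proposition \ref{three counts}(a); the idea of examining simple modules over the endomorphism algebra comes from its proof.
The bricks we construct are the brick labels of \cite{As,BCZ,DIRRT}, and our uniqueness proof for semibricks ends with a composition argument from \cite{As}.
The results of \cite{AHIKM} on fans, polytopes and special classes of algebras are not treated here.

\medskip
\noindent{\bf Conventions }
We write $\modu A$ for the category of finite dimensional right $A$-modules and $\proj A$ for its projective objects.
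Both $\modu A$ and $\Kb(\proj A)$ are viewed inside $\Db(\modu A)$, where every $\Hom$ is taken, and $gf$ means $f$ followed by $g$.
The class $\add X$ consists of the summands of finite direct sums of copies of $X$. For a module $X$, the class $\Fac X$ consists of the quotients of such sums.
The number of indecomposable summands of a basic object $X$ is $|X|$.
We use the standard facts that $\Kb(\proj A)$ is Hom-finite and Krull--Schmidt, and that its Grothendieck group $K_0(\proj A)$ is free of rank $n$.
In particular, minimal left and right $(\add X)$-approximations exist in $\Kb(\proj A)$.
If $p$ is right minimal and $pr=0$, then $r$ is a radical morphism, because $p(1-rs)=p$ makes $1-rs$ invertible for every $s$.

\section{Preliminaries}\label{section 2}

The facts in this section are well known; see \cite{HKM,AIR,AMV} for the torsion classes attached to a complex and \cite{AIR,DF} for completions in the style of Bongartz.
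We include proofs so that the whole argument is visible.

\subsection{Preliminaries on torsion classes}

A \emph{torsion class} is a full subcategory of $\modu A$ which contains $0$ and is closed under quotients and extensions.
A module \emph{generates} the smallest torsion class containing it.
A \emph{brick} is a module whose endomorphism ring is a division ring.
A (basic) \emph{semibrick} is a direct sum $B_1\oplus\cdots\oplus B_j$ of $j\ge0$ bricks with $\Hom(B_a,B_b)=0$ for $a\ne b$.

\begin{lemma}\label{smallest}
Let $\CC\subsetneq\DD$ be torsion classes, and let $S$ have the smallest dimension among the modules in $\DD\setminus\CC$.
Then $\Hom(\CC,S)=0$, and every nonzero morphism $X\to S$ with $X\in\DD$ is surjective. In particular, $S$ is a brick.
\end{lemma}

\begin{proof}
Let $L\ne0$ be the image of a morphism $X\to S$ with $X\in\DD$.
Minimality gives $S/L\in\CC$, so $L\notin\CC$.
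Therefore $X\notin\CC$, and $L=S$ by minimality again.
\end{proof}

\subsection{Preliminaries on 2-term complexes}

An object of $\Kb(\proj A)$ is \emph{2-term} if it is isomorphic to a complex concentrated in degrees $-1$ and $0$. This property passes to direct summands.

\begin{definition}
Let $U$ be a 2-term complex.
\begin{enumerate}[\rm(a)]
\item $U$ is \emph{presilting} if $\Hom(U,U[1])=0$, and \emph{silting} if in addition $A$ lies in the thick subcategory $\thick U$ generated by $U$.
The isomorphism classes of basic such complexes form the sets $\twopsilt A$ (which contains $0$) and $\twosilt A$.
\item For $T,T'\in\twosilt A$, the relation $T\ge T'$ means $\Hom(T,T'[1])=0$.
\item Put $\TT_U:=\Fac H^0(U)$ and $\oT_U:=\{X\in\modu A\mid\Hom(U,X[1])=0\}$.
\end{enumerate}
\end{definition}

In (a) and (b), the usual vanishing conditions for higher shifts hold for degree reasons.

\begin{lemma}\label{basic}
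Let $U,V$ be 2-term complexes and $X\in\modu A$.
\begin{enumerate}[\rm(a)]
\item $\Hom(U,X)=\Hom(H^0(U),X)$, and $\Hom(U,X[\ell])=0$ for $\ell\ne0,1$. Moreover $\oT_U$ is a torsion class.
\item $\Hom(U,V[1])=0$ if and only if $\TT_V\subseteq\oT_U$.
\item If $H^0(V)\in\TT_U$, then $H^0(V)$ is the sum of the images of the maps $H^0(s)$ with $s:U\to V$.
In this case, a morphism $g:V\to X$ is zero as soon as $gs=0$ for all $s:U\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $\Hom(U,X[\ell])$ are the cohomology of $\Hom(U^0,X)\to\Hom(U^{-1},X)$. This and the long exact sequence give (a).
Now apply $\Hom(U,-)$ to the truncation triangle $H^{-1}(V)[1]\to V\to H^0(V)\to H^{-1}(V)[2]$.
By (a), we get an isomorphism $\Hom(U,V[1])\simeq\Hom(U,H^0(V)[1])$ and a surjection $H^0:\Hom(U,V)\to\Hom(H^0(U),H^0(V))$. These give (b) and (c).
\end{proof}

\begin{lemma}\label{approximation}
Let $U$ be a 2-term presilting complex, and $V$ a 2-term complex with $H^0(V)\in\TT_U$.
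\begin{enumerate}[\rm(a)]
\item $\TT_U$ is a torsion class contained in $\oT_U$. If $U$ is silting, then $\TT_U=\oT_U$.
\item Complete a minimal right $(\add U)$-approximation $p$ of $V$ to a triangle
\begin{equation}\label{triangle}
Z\xrightarrow{u}U'\xrightarrow{p}V\to Z[1].
\end{equation}
Then $H^0(p)$ is surjective, $Z$ is 2-term, and $\TT_Z\subseteq\oT_U$.
\item If $\oT_U\subseteq\oT_V$, then $V\in\add U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion is Lemma \ref{basic}(b).
For a module $X$, let $tX\in\TT_U$ be the sum of the images of all morphisms $H^0(U)\to X$. The exact sequence
\[\Hom(U,X)\xrightarrow{0}\Hom(U,X/tX)\to\Hom(U,tX[1])=0\]
gives $\Hom(U,X/tX)=0$, that is, $\Hom(\TT_U,X/tX)=0$.
If $X$ is an extension of two modules in $\TT_U$, then $\Hom(X,X/tX)=0$, and so $X=tX$.
If $U$ is silting and $X\in\oT_U$, then $X/tX\in\oT_U$, so $\Hom(U,(X/tX)[\ell])=0$ for all $\ell$. As $A\in\thick U$, we again get $X=tX$.

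(b) Lemma \ref{basic}(c) shows that $H^0(p)$ is surjective.
Hence the last differential of the complex $Z=(U'^{-1}\to U'^0\oplus V^{-1}\to V^0)$, placed in degrees $-1,0,1$, is surjective. It splits, so $Z$ is 2-term.
The exact sequence
\[\Hom(U,U')\twoheadrightarrow\Hom(U,V)\to\Hom(U,Z[1])\to\Hom(U,U'[1])=0\]
gives $\Hom(U,Z[1])=0$, that is, $\TT_Z\subseteq\oT_U$.

(c) Here $\TT_Z\subseteq\oT_V$, so $\Hom(V,Z[1])=0$ and \eqref{triangle} splits.
\end{proof}

\begin{proposition}\label{completion}
Let $U\in\twopsilt A$ and $T,T'\in\twosilt A$.
\begin{enumerate}[\rm(a)]
\item Exactly one $U_{\min}\in\twosilt A$ satisfies $\TT_{U_{\min}}=\TT_U$, and $U$ is a summand of it.
\item $T\ge T'$ if and only if $\TT_T\supseteq\TT_{T'}$.
\item The classes of the indecomposable summands of $T$ span $K_0(\proj A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $P\in\proj A$, complete a left $(\add U)$-approximation of $P$ to a triangle $P\to U'\to V\to P[1]$.
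Then $V$ is 2-term and $H^0(V)$ is a quotient of $H^0(U')$. Moreover $\Hom(V,U[1])=0$ by the exact sequence
\[\Hom(U',U)\twoheadrightarrow\Hom(P,U)\to\Hom(V,U[1])\to\Hom(U',U[1])=0.\]
Thus $\TT_V\subseteq\TT_U\subseteq\oT_V$.

(a) We have $\TT_{U\oplus V}=\TT_U\subseteq\oT_U\cap\oT_V=\oT_{U\oplus V}$, so $U\oplus V$ is presilting.
For $P=A$ it is silting, and its basic part serves as $U_{\min}$.
By Lemma \ref{approximation}(a)(c), two elements of $\twosilt A$ with the same torsion class are summands of each other.

(b) Combine Lemmas \ref{basic}(b) and \ref{approximation}(a).

(c) For $U=T$, Lemma \ref{approximation}(a)(c) gives $V\in\add T$, and $[P]=[U']-[V]$.
\end{proof}

By (a) and (b), $\ge$ is a partial order. The quiver $\Hasse(\twosilt A)$ has an arrow $T\to T'$ whenever $T$ covers $T'$.

\section{$h$-vectors of $g$-simplicial complexes}\label{section 3}

This section contains the proofs of the statements in the introduction.
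The simplicial complex $\Delta(A)$ has one face for each $U\in\twopsilt A$, whose vertices are the indecomposable summands of $U$.
For $g$-finite $A$, its $f$-polynomial and $h$-vector are defined by
\[f(x):=\sum_{U\in\twopsilt A}x^{n-|U|}\quad\mbox{and}\quad f(x-1)=\sum_{j=0}^nh_jx^{n-j}.\]
That all facets have $n$ vertices is reproved in Proposition \ref{signs}.

\begin{theorem}\label{main}
If $A$ is $g$-finite, then $h_j=\#\twosilt_jA=\#\sbrick_jA$ for $0\le j\le n$.
\end{theorem}

The three statements leading to the proof hold without $g$-finiteness.
Fix $T=T_1\oplus\cdots\oplus T_m\in\twosilt A$ with each $T_i$ indecomposable, and set
\[\LL_i:=\TT_{T/T_i}\quad\mbox{and}\quad I(T):=\{i\mid\LL_i\ne\TT_T\}.\]
Each $\LL_i$ is a torsion class contained in $\TT_T$. Directly from the definition,
\begin{equation}\label{membership}
H^0(T_j)\notin\LL_i\iff j=i\in I(T).
\end{equation}

\begin{lemma}\label{key}
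For every nonzero $Y\in\TT_T$, there is $i\in I(T)$ such that $\Hom(X,Y)\ne0$ for all $X\in\TT_T\setminus\LL_i$.
\end{lemma}

\begin{proof}
The $\End(T)$-module $\Hom(T,Y)$ is nonzero, so it contains a nonzero element killed by the radical.
A suitable component of this element is a nonzero morphism $g:T_i\to Y$ with $gr=0$ for every radical morphism $r:T\to T_i$.
All morphisms $T/T_i\to T_i$ are radical, so Lemma \ref{basic}(c) forces $H^0(T_i)\notin\LL_i$. Thus $i\in I(T)$.

Let $X\in\TT_T\setminus\LL_i$. A projective presentation of $X$ is a 2-term complex $V$ with $H^0(V)=X$.
Form the triangle \eqref{triangle} for $U=T$:
\[Z\xrightarrow{u}U'\xrightarrow{p}V\to Z[1].\]
Since $X$ is a quotient of $H^0(U')$ and $X\notin\LL_i$, there is a split epimorphism $q:U'\to T_i$.
For every $s:T\to Z$ we have $pus=0$, so $us$ is radical and $gqus=0$.
As $H^0(Z)\in\oT_T=\TT_T$, Lemma \ref{basic}(c) gives $gqu=0$.
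Hence the nonzero morphism $gq$ factors through $p$, and $\Hom(X,Y)=\Hom(V,Y)\ne0$.
\end{proof}

Arrows, faces and semibricks can now be read off from $I(T)$.

\begin{proposition}\label{three counts}
The following hold for $T$ as above.
\begin{enumerate}[\rm(a)]
\item Every torsion class $\CC\subsetneq\TT_T$ is contained in $\LL_i$ for some $i\in I(T)$.
Hence $M\in\TT_T$ generates $\TT_T$ if and only if $M\notin\LL_i$ for all $i\in I(T)$.
\item The out-degree of $T$ in $\Hasse(\twosilt A)$ is $\#I(T)$.
\item The elements $U\in\twopsilt A$ with $U_{\min}=T$ are the complexes $\bigoplus_{j\in J}T_j$ with $I(T)\subseteq J\subseteq\{1,\ldots,m\}$.
\item Up to isomorphism, exactly one semibrick $S_T$ generates $\TT_T$, and $|S_T|=\#I(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Lemma \ref{smallest} provides a nonzero $Y\in\TT_T$ with $\Hom(\CC,Y)=0$. Then $\CC\subseteq\LL_i$ for the index $i$ of Lemma \ref{key}.

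(b) The classes $\LL_i$ with $i\in I(T)$ are pairwise incomparable by \eqref{membership}.
By (a) and Proposition \ref{completion}, the complexes $(T/T_i)_{\min}$ with $i\in I(T)$ are therefore distinct, and they are exactly the maximal elements strictly below $T$.

(c) By Proposition \ref{completion}(a), $U_{\min}=T$ means that $U$ is a summand of $T$ and $H^0(U)$ generates $\TT_T$. Apply (a) and \eqref{membership}.

(d) For $i\in I(T)$, choose $S_i\in\TT_T\setminus\LL_i$ of smallest dimension.
By Lemma \ref{smallest}, it is a brick with $\Hom(\LL_i,S_i)=0$.
In particular $\Hom(H^0(T/T_i),S_i)=0$, so $S_i\in\Fac H^0(T_i)\subseteq\LL_j$ for all $j\ne i$.
Thus $\Hom(S_i,S_j)=0$ for distinct $i,j\in I(T)$, and
\[S_T:=\bigoplus_{i\in I(T)}S_i\]
is a semibrick. By (a), it generates $\TT_T$ and no proper summand of it does.

For uniqueness, first apply Lemma \ref{key} to $Y=S_i$. The resulting index $j$ satisfies $\Hom(S_j,S_i)\ne0$, so $j=i$.
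By Lemma \ref{smallest}, every module in $\TT_T\setminus\LL_i$ therefore maps onto $S_i$.
Now let $S$ be any semibrick generating $\TT_T$, and $B$ one of its bricks.
Lemma \ref{key} gives $i\in I(T)$ and a nonzero $b:S_i\to B$.
By (a), some brick $B'$ of $S$ lies outside $\LL_i$, so there is a surjection $a:B'\to S_i$.
The composite $ba$ is a nonzero morphism between bricks of $S$, hence an isomorphism.
Then $a$ is bijective, and $B\simeq B'\simeq S_i$.
So $S$ is a summand of $S_T$ which generates $\TT_T$, and $S\simeq S_T$.
\end{proof}

It remains to know that $m=n$, a special case of \cite[Theorem 2.27]{AI}.
We obtain it by pairing the $T_i$ with bricks. As in \cite{Tr}, this also yields signs, which will be used for Theorem \ref{symmetry}.

\begin{proposition}\label{signs}
The classes $[T_1],\ldots,[T_m]$ form a basis of $K_0(\proj A)$, so $m=n$.
If $[A]=\sum_ic_i[T_i]$, then $c_i>0$ for $i\in I(T)$ and $c_i<0$ for $i\notin I(T)$.
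\end{proposition}

\begin{proof}
For $i\in I(T)$, we have the nonzero module $S_i\in\TT_T=\oT_T$ above, with $\Hom(T/T_i,S_i)=0$.
For $i\notin I(T)$, we have $H^0(T_i)\in\TT_{T/T_i}$ but $T_i\notin\add(T/T_i)$. Lemma \ref{approximation}(c) then shows that
\[\TT_T=\oT_{T/T_i}\cap\oT_{T_i}\subsetneq\oT_{T/T_i},\]
and Lemma \ref{smallest} provides $S_i\in\oT_{T/T_i}\setminus\oT_{T_i}$ with $\Hom(T,S_i)=0$.

The Euler form $\langle U,X\rangle:=\sum_\ell(-1)^\ell\dim_k\Hom(U,X[\ell])$ is linear in $[U]$.
In both cases $\langle T_j,S_i\rangle=0$ for $j\ne i$, while $\langle T_i,S_i\rangle$ is positive in the first case and negative in the second.
So the $[T_i]$ are linearly independent, and they span by Proposition \ref{completion}(c).
The signs follow from $0<\dim_kS_i=\langle A,S_i\rangle=c_i\langle T_i,S_i\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Group the faces $U$ according to $U_{\min}$. Propositions \ref{three counts}(c) and \ref{signs} give
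\[f(x)=\sum_{T\in\twosilt A}(1+x)^{n-\#I(T)},\quad\mbox{that is,}\quad f(x-1)=\sum_{T\in\twosilt A}x^{n-\#I(T)}.\]
By Proposition \ref{three counts}(b), this says $h_j=\#\twosilt_jA$.

The semibrick $S_T$ determines $\TT_T$ and hence $T$, and $|S_T|=\#I(T)$ is the out-degree of $T$.
So it suffices to show that every semibrick $S$ is of the form $S_T$.
The set of $T\in\twosilt A$ with $S\in\TT_T$ is finite and contains the basic part of $A$. Take a minimal element $T$.
For $i\in I(T)$, the class $\LL_i$ is the torsion class of $(T/T_i)_{\min}<T$, so $S\notin\LL_i$.
By Proposition \ref{three counts}(a)(d), $S$ generates $\TT_T$ and $S\simeq S_T$.
Thus we have bijections
\begin{equation}\label{bijection}
\twosilt_jA\simeq\sbrick_jA,\qquad T\mapsto S_T,
\end{equation}
which give the second equality.
\end{proof}

\begin{example}
Let $A$ be the path algebra of $1\to2$. It has indecomposable projective modules $P_2\subset P_1$ and simple modules $L:=P_1/P_2$ and $P_2$. With $U:=(P_2\hookrightarrow P_1)$, the five elements of $\twosilt A$ give the following data.
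\[\begin{array}{c|ccccc}
T&P_1\oplus P_2&P_1\oplus U&U\oplus P_2[1]&P_2\oplus P_1[1]&P_1[1]\oplus P_2[1]\\ \hline
(c_1,c_2)&(1,1)&(2,-1)&(1,-2)&(1,-1)&(-1,-1)\\
S_T&L\oplus P_2&P_1&L&P_2&0
\end{array}\]
Here $\Delta(A)$ is a pentagon, $f(x)=x^2+5x+5$, and the $h$-vector is $(1,3,1)$.
\end{example}

We finish with the Dehn--Sommerville equations.

\begin{theorem}\label{symmetry}
If $A$ is $g$-finite and $0\le j\le n$, then there are canonical bijections $\twosilt_jA\simeq\twosilt_{n-j}A$ and $\sbrick_jA\simeq\sbrick_{n-j}A$. Hence $h_j=h_{n-j}$.
\end{theorem}

\begin{proof}
The duality $(-)^*:=\Hom_A(-,A)$ from $\Kb(\proj A)$ to $\Kb(\proj A^{\op})$ gives a bijection $\twosilt A\simeq\twosilt A^{\op}$, $T\mapsto T^*[1]$. In particular, $A^{\op}$ is $g$-finite.
If $[A]=\sum_ic_i[T_i]$, then $[A^*]=\sum_i(-c_i)[T_i^*[1]]$.
By Proposition \ref{signs}, $I(T^*[1])$ is the complement of $I(T)$.
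Using \eqref{bijection} for $A$ and $A^{\op}$, and the duality $\Hom_k(-,k)$ on semibricks, we obtain
\begin{align*}
\sbrick_jA&\simeq\twosilt_jA\simeq\twosilt_{n-j}A^{\op}\\
&\simeq\sbrick_{n-j}A^{\op}\simeq\sbrick_{n-j}A\simeq\twosilt_{n-j}A.
\end{align*}
None of these maps depends on a choice. The last claim follows from Theorem \ref{main}.
\end{proof}

\end{document}
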